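\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\sort}{\mathrm{sort}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}

\title{Tight I/O Bounds for Batched Orthogonal Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batched orthogonal range reporting is a basic problem of external memory
computation. The input consists of $N$ points and axis-aligned boxes in $\R^d$,
and the goal is to list the $K$ pairs in which a box contains a point. With
memory size $M$ and block size $B$, the planar problem takes $O(\sort(N)+K/B)$
I/Os. For $d\ge3$, the best known bound is
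$O(\frac NB\log_{M/B}^{d-1}\frac NB+\frac KB)$, obtained by Arge, Procopiuc,
Ramaswamy, Suel, and Vitter in SODA 1998. Whether the additional logarithms are
needed has remained open. Under the usual tall cache assumption, no lower bound
above the cost of sorting was known in any dimension.

In this paper, we settle the problem for indivisible records. For every constant
$d\ge3$, we give a deterministic algorithm that makes
$O(\sort(N)\log_M^{d-2}N+K/B)$ I/Os, and we prove that no algorithm with output
term $O(K/B)$ has a smaller first term. The lower bound holds for short and tall
caches, provided that $B\ge(\log_{M/B}N)^{d+1}$ and that $N$ exceeds a fixed
power of $M$. Thus the 1998 bound is optimal for a tall cache, whereas for a
short cache it can be improved by a factor of up to $\log^{d-2}B$.
\end{abstract}

\section{Introduction}
Orthogonal range reporting is among the most studied problems in computational
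geometry and databases. In its batched, or offline, form, all the query boxes
arrive together with the points, as happens when two tables are joined on several
range conditions. Large instances are studied in the I/O model of Aggarwal and
Vitter~\cite{av88}. Here the memory holds $M$ records, one I/O moves a block of
$B$ records between the memory and the disk, and only I/Os are counted. Writing
$m=M/B$, the cost of sorting $N$ records is
$\sort(N)=\Theta(\frac NB\log_m\frac NB)$.\footnote{A logarithm without a
subscript is binary. Hidden constants may depend on $d$.}

In the plane, the distribution sweep of Goodrich et al.~\cite{gtvv93} reports all
$K$ pairs in $O(\sort(N)+K/B)$ I/Os. Arge et al.~\cite{aprsv98} extended this to
$d$ dimensions with $O(\frac NB\log_m^{d-1}\frac NB+\frac KB)$ I/Os, so each
dimension beyond the second costs one logarithmic factor. Special cases can be
faster. Recently, Nekrich and Rahul~\cite{nr26} solved offline 3D
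\emph{dominance} reporting in $O(\sort(N)+K/B)$ I/Os, and they asked what the
right bound is for general boxes in 3D.

A lower bound faces a basic obstacle. The classical method~\cite{av88} compares
the number of inputs with the number of possible executions. But there are only
$2^{O(N\log N)}$ combinatorially different inputs in any fixed dimension, so this
method stops at $\sort(N)$. Afshani and van Duijn~\cite{ad17} proved much higher
lower bounds for batched orthogonal problems when the cache is short, that is,
when $m$ is small. They pointed out that existing techniques could not give such
bounds for a tall cache, where $M\ge B^{1+\Omega(1)}$. To our knowledge, a tall
cache algorithm with $O(\sort(N)+K/B)$ I/Os had not been ruled out in any
dimension.

We get around the obstacle by not counting whole executions. We record only how
blocks travel, and ignore what is inside them. This takes few bits, yet it
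restricts the structure of every input that the execution can serve. The
resulting lower bound is tight for all cache sizes.

\paragraph{The problem definition}
The input is a set of points and a set of closed axis-aligned boxes in $\R^d$,
with $N$ objects in total, where $d\ge3$ is a constant. Each object is one
record. An \emph{incidence} is a pair $(p,b)$ of a point and a box with $p\in b$.
We must report all $K$ incidences, in any order. Records are \emph{indivisible}:
they can be moved, copied, and discarded, and a pair can be reported only while
both of its records are in memory. We call this problem Batched Orthogonal Range
Reporting (BORR). If the points are viewed as the queries, it is also known as
batched rectangle stabbing.

\subsection{Related Work}
The lower bounds closest to ours are those of Afshani and van Duijn~\cite{ad17}
mentioned above, which also assume indivisible records. Much more is known for
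data structures that answer one query at a time. Chazelle~\cite{c90} used boxes
of equal volume and many different shapes to prove space lower bounds for range
reporting on a pointer machine. Tilings by such boxes also give query lower
bounds for rectangle stabbing, both in external memory~\cite{asy04} and on a
pointer machine~\cite{aal12}. Our hard input uses the same kind of tilings.

We borrow a second idea from that line of work. Afshani~\cite{a12} observed that
a fast query must contain many \emph{forks}, which are pairs of output elements
found close to each other in memory, and that a fork is rarely useful if its two
ranges have a small intersection. Afshani and Cheng~\cite{ac20} stated this
argument for a non-constant cost per output element. These proofs depend on the
memory being laid out before the query is known. A batched algorithm sees all
queries first and can arrange its forks to fit them. Our argument therefore uses
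cycles of forks. The division of an execution into rounds, with which it starts,
goes back to Hong and Kung~\cite{hk81}.

On the algorithmic side, we use range trees~\cite{b79} of large fan-out, as
in~\cite{aprsv98}, and we charge work to the output in the manner of filtering
search~\cite{c86}. The difference from~\cite{aprsv98} is that our fan-out is a
power of $M$, where theirs is a power of $m$.

\subsection{Our Results}
Throughout, we write $L=\log_mN$. We assume that $m$ is an integer exceeding a
suitable constant and that $N\ge M^2$, so that $\sort(N)=\Theta(NL/B)$.
Table~\ref{tab:results} lists the bounds.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\caption{I/O bounds for BORR. Tightness refers to the first term, given the
output term. It assumes $B\ge L^{d+1}$ and $N\ge M^{c}$ for a large enough
constant $c$. In the last row, $\log_mM\le\gamma\le L/c$.}
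\label{tab:results}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Setting} & \textbf{I/Os} & \textbf{Source} & \textbf{Tight?}\\
\hline
Algorithm & $O(\sort(N)\log_m^{d-2}N+K/B)$ & \cite{aprsv98}
 & for a tall cache (Cor.~\ref{cor:main})\\
\hline
Algorithm & $O(\sort(N)\log_M^{d-2}N+K/B)$ & Thm.~\ref{thm:upper}
 & yes (Cor.~\ref{cor:main})\\
\hline
Input known in advance & $O(\sort(N)(L/\gamma)^{d-2}+\gamma K/B)$
 & Thm.~\ref{thm:upper} & yes (Cor.~\ref{cor:main})\\
\hline
\end{tabular}
\end{table}

Our main result is the lower bound. For a tall cache we have
$\log m=\Theta(\log M)$, so it shows that every logarithm in the bound of Arge et
al.\ is necessary. For a short cache, our algorithm saves a factor of
$(\log_mM)^{d-2}$ and meets the lower bound. In particular, for indivisible
records the answer to the question of Nekrich and Rahul is
$\Theta(\sort(N)\log_MN+K/B)$, and 3D boxes are strictly harder than 3D dominance
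ranges.

The lower bound counts only the cost of moving records. It holds even if the
algorithm knows the entire input beforehand and pays nothing for writing the
output. It thus applies to any order in which the output may be required. The
last row of the table shows that, in this setting, we obtain the whole trade-off
between the two terms.

\section{Preliminaries}
This section fixes the model and collects one tool for the algorithm and two for
the lower bound.

\subsection{Schedules}
At the start, the memory is empty and each record occurs exactly once on the
disk, in an arbitrary place. A read brings the content of one block into memory.
A write replaces the content of one block by at most $B$ records from memory. The
memory never holds more than $M$ records.

\begin{definition}
A \emph{schedule} for an input is a sequence of I/Os such that the two records of
every incidence are in memory together at some moment.
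\end{definition}

Every correct execution of an algorithm, deterministic or randomized, is a
schedule. A schedule, on the other hand, may depend on the input in any way.

\subsection{Splitting Lists}
Our algorithm works on lists of items. An item is a record together with $O(1)$
words of labels. The following form of radix sort is standard.

\begin{lemma}\label{lem:split}
Consider a list of $z$ items that is divided into consecutive groups, where each
item has a $w$-bit key. All the groups can be stably sorted by key in
$O(\lceil w/\log m\rceil(1+z/B))$ I/Os.
\end{lemma}
\begin{proof}
It is enough to handle keys with at most $m/c$ values in $O(1+z/B)$ I/Os, for a
constant $c$, and to repeat this from the least significant bits upwards. A group
of at most $M/c$ items is sorted in memory while we scan the list. A larger group
is distributed into one bucket per key value, using one buffer for each, and the
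buckets are concatenated. Partly filled blocks cost $O(m)$ I/Os, which is at most
a constant times the cost of scanning that group.
\end{proof}

\subsection{Tools for the Lower Bound}
The first tool replaces a schedule by a graph of small degree. We write
$[R]=\{1,\dots,R\}$.

\begin{lemma}\label{lem:host}
Consider a schedule with at most $Rm$ I/Os. There is a graph $H$ on $[R]$ of
maximum degree at most $3m$, and a set $T_x\subseteq[R]$ for every record $x$
that takes part in an incidence, such that
(i) each $T_x$ induces a connected subgraph of $H$,
(ii) each vertex belongs to at most $2M$ of the sets, and
(iii) $T_p\cap T_b\neq\emptyset$ for every incidence $(p,b)$.
\end{lemma}
\begin{proof}
Cut the schedule into $R$ consecutive \emph{rounds} of at most $m$ I/Os. Let
$T_x$ be the set of rounds during which $x$ is in memory at some moment. A round
starts with at most $M$ records and reads at most $mB=M$ more, which gives (ii).
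Property (iii) is the definition of a schedule.

Join consecutive rounds in $H$. In addition, for each disk block, join the rounds
of any two successive I/Os on that block if these rounds differ. The degree is at
most $2+2m\le3m$.

For (i), take $r\in T_x$ and the first moment of round $r$ at which $x$ is in
memory. If this is the start of the round, then $r-1\in T_x$. Otherwise $x$ has
just been read from a block. If that block was accessed before, then $x$ was in
memory at the preceding access, which lies in an earlier round adjacent to $r$.
If not, this is the first access to the block that held $x$ initially, and there
is only one such I/O. So all rounds of $T_x$ but one have an earlier neighbor in
$T_x$.
\end{proof}

The second tool concerns edge-colored graphs. A subgraph is \emph{rainbow} if its
edges have distinct colors. Rainbow cycles and subdivisions have a large
literature, see, e.g.,~\cite{kmsv07,t22}. We need a simple statement in which the
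degree is compared with the size of the color classes, and the number of vertices
plays no role.

\begin{lemma}\label{lem:rainbow}
Let $\Gamma$ be a nonempty edge-colored graph whose degrees lie between $\delta$
and $D$, where $(\delta/2)^d\ge48d^2D^{d-1}$ and $D\ge1$. Suppose that $\Gamma$
has no cycle of length at most $2d$, that every path with at most $d$ edges is
rainbow, and that each color is used at most $D^{d-1}$ times. Then $\Gamma$ has a
connected rainbow subgraph with $v$ vertices and $e\ge1$ edges such that
$e-v\ge e/(2d)$.
\end{lemma}

Appendix~\ref{app:rainbow} contains the proof.

\section{Reporting on Narrow Grids}
We first treat the case in which all coordinates but the last are small integers.
The general algorithm will call this case repeatedly.

A \emph{narrow instance of width $w$} is a list of $O(N)$ points and boxes in
$\{0,\dots,2^w-1\}^{d-1}\times\R$, divided into consecutive groups. Each group is
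sorted by the last coordinate, where a box is placed according to its lower end.
No point has the same last coordinate as an end of a box. We must report the
incidences within each group.

\begin{lemma}\label{lem:narrow}
Consider a narrow instance of width $w$ with $K'$ incidences.
\begin{enumerate}
\item[(a)] If $w\le(\log M)/(8d)$, then a deterministic algorithm solves it in
$O(\frac NB\log_mM+K'/B)$ I/Os.
\item[(b)] For any $w$, it has a schedule with
$O(\lceil w/\log m\rceil(N+K')/B)$ I/Os.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{type} of a box is its projection to the first $d-1$ coordinates. There
are at most $2^{2w(d-1)}$ types. A \emph{request} is a point $p$ together with a
type that contains the projection of $p$. It asks for all boxes of that type, in
the group of $p$, that contain $p$.

Suppose that each point of the list has been replaced by some of its requests,
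with $Q$ requests in total. We claim that these can be answered in
\begin{equation}\label{eq:requests}
O\big(\lceil w/\log m\rceil(N+Q)/B+K'/B\big)
\end{equation}
I/Os. Using Lemma~\ref{lem:split}, we split each group by type. We scan each new
group and push its boxes onto a stack whose top $O(B)$ entries stay in memory. At
a request, we go through the stack, report the boxes that contain the point, and
delete the others, since they have already ended. This is free if the stack has
$z\le B$ entries and costs $O(z/B)$ I/Os otherwise. Every entry inspected is
either reported or deleted for good, and the claim follows.

For (b), a schedule can issue exactly the requests whose answer is nonempty. Then
$Q\le K'$.

For (a), there are at most $M^{1/4}$ types. Let $\theta=\lceil\sqrt M\rceil$. We
scan the list once. For each type, among the boxes met so far in the current
group, we keep in memory the $\theta$ boxes with the largest upper ends, or all
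of them if there are fewer. This takes $O(M^{3/4})$ memory. At a point $p$, we
look at every type that contains the projection of $p$. If fewer than $\theta$ of
the stored boxes of this type contain $p$, then no discarded box of this type
contains $p$, and we report the answer from memory. Otherwise we issue a request.

Each request accounts for at least $\theta$ incidences, so $Q\le K'/\theta$. The
scan costs $O((N+K')/B)$ I/Os. Since
$\lceil w/\log m\rceil=O(\log_mM)=O(\theta)$, the bound follows
from~\eqref{eq:requests}.
\end{proof}

\section{Reporting in $d$ Dimensions}

\subsection{The Upper Bound}
We reduce the general problem to narrow instances by looking at one digit of each
coordinate at a time.

\begin{theorem}\label{thm:upper}
BORR can be solved deterministically in $O(\sort(N)\log_M^{d-2}N+K/B)$ I/Os.
Moreover, for every $1\le\gamma\le L$, every input has a schedule with
$O(\sort(N)(L/\gamma)^{d-2}+\gamma K/B)$ I/Os.
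\end{theorem}
\begin{proof}
By sorting, we replace the coordinates on each axis by distinct integers in
$[0,2N)$. Ties are broken by putting lower ends first, points next, and upper
ends last. A point is now in a box exactly when each of its coordinates lies
strictly between the two ends. Let $w\ge1$ be an integer that we fix at the end.
We write the first $d-1$ coordinates as strings of
$t=\lceil\log(2N)/w\rceil$ digits in base $2^w$.

Consider an interval with ends $\ell<r$. The \emph{depth} of an integer $x$ with
$\ell<x<r$ is the length of the longest prefix that $x$ shares with $\ell$ or
with $r$. It is less than $t$. The integers of depth $i$ have at most two
different prefixes of length $i$. For each such prefix, they are described by an
interval for the next digit: this digit must exceed that of $\ell$ if the prefix
is a prefix of $\ell$, and it must be below that of $r$ if the prefix is a prefix
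of $r$.

For $a\in\{0,\dots,t-1\}^{d-1}$, an \emph{$a$-cell} is obtained by fixing a
prefix of length $a_i$ in coordinate $i$, for each $i<d$. Taking products of the
decompositions above splits each box into disjoint \emph{fragments}. For each
$a$, a box has at most one fragment with depth vector $a$ in each $a$-cell, and
only in cells that contain one of its corners. Within its cell, the fragment is
described by an interval for the next digit of each of the first $d-1$
coordinates, and by the extent of the box in the last coordinate.

Let $X_a$ be a list of all points and of the $2^{d-1}$ corners of each box that
are lowest in the last coordinate. Each corner carries a copy of its box. The
list is grouped by $a$-cell and each group is sorted by the last coordinate. One
scan turns $X_a$ into a narrow instance of width $w$: of the corners that a box
has in a cell, the lexicographically first is replaced by the fragment, if there
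is one, and the rest are dropped. Every incidence of the input appears in exactly
one of these $t^{d-1}$ narrow instances.

We obtain $X_0$ by sorting. For $a\ne0$, we obtain $X_a$ from a list whose depth
vector is smaller by one in one coordinate, by splitting each group on one digit.
By Lemma~\ref{lem:split}, this takes $O(\lceil w/\log m\rceil N/B)$ I/Os.

With $w=\lfloor(\log M)/(8d)\rfloor$, we have $t=O(\log_MN)$. By
Lemma~\ref{lem:narrow}(a), the total cost is
\[
O\Big(\sort(N)+t^{d-1}\frac NB\log_mM+\frac KB\Big)
=O\Big(\sort(N)\log_M^{d-2}N+\frac KB\Big).
\]
With $w=\lceil\gamma\log m\rceil$, we have $t=O(L/\gamma)$, and
Lemma~\ref{lem:narrow}(b) gives the second claim.
\end{proof}

\subsection{The Lower Bound}
Both parts of Theorem~\ref{thm:upper} are matched by the following result.

\begin{theorem}\label{thm:lower}
For every $d\ge3$ there is a constant $\varepsilon>0$ with the following
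property. Suppose that $B\ge L^{d+1}$, and let $\gamma$ be an integer with
$\log_mM\le\gamma\le\varepsilon L$. Then there is an input of size $N$ with
$K=\Theta(N(L/\gamma)^{d-1})$ incidences for which every schedule makes more than
$\gamma K/B$ I/Os.
\end{theorem}

The plan is as follows. We tile the unit cube with boxes of many shapes and
choose the points at random. In a fast schedule, a typical point meets pairs of
boxes at nearby vertices of the graph $H$ of Lemma~\ref{lem:host}. We view each
such pair as an edge between two boxes. These edges contain subgraphs that have
many cycles and use each point only once. Since the subgraphs follow $H$, there
are few candidates for them. Since boxes of different shapes have small
intersections, each cycle makes a candidate less likely to appear. The resulting
probability is small enough for a union bound over all graphs $H$.

\subsubsection{The Hard Input}
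Fix an integer $D_0$, depending only on $d$, such that
\begin{equation}\label{eq:D}
D_j:=D_02^j\ \ge\ 48d^2\big(640(j+1)^2\big)^d\qquad\text{for all }j\ge0,
\end{equation}
and let $C=50dD_0$. The constant $\varepsilon$ is chosen last. As
$L\ge L/\gamma\ge1/\varepsilon$, we may take both $L$ and $L/\gamma$ to be larger
than any given constant. Define
\[
\mu=m^\gamma,\qquad s=\lceil C\log\mu\rceil,\qquad
h=2\Big\lfloor\frac{\log N}{4ds}\Big\rfloor,\qquad k=h^{d-1}.
\]
Then $h=\Theta(L/\gamma)$, the number $k$ is even, and
\begin{equation}\label{eq:par}
D_0\le h\le L/\gamma,\qquad \gamma k\le L^{d-1},\qquad
L^{d+1}\le M\le\mu\le N^{\varepsilon}.
\end{equation}
In particular, $k\le\mu$ and $k2^{s(d-1)h}\le\mu\sqrt N\le N/4$. Let $u$ be the
largest integer for which $n=uk2^{s(d-1)h}$ is at most $N/2$. Then
$n\ge N/4\ge M$.

A \emph{shape} is a vector $a\in\{0,\dots,h-1\}^{d-1}$, so there are $k$ shapes.
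Put $a_d=(d-1)h-\sum_{i<d}a_i$. For each shape, we tile $[0,1]^d$ by a grid of
boxes with side lengths
\[
2^{-sa_1}\times\cdots\times2^{-sa_{d-1}}\times\frac{2^{-sa_d}}{u}.
\]
Every box has volume $k/n$. Each tiling has $n/k$ boxes, and there are $n$ boxes
in all.

The \emph{distance} between shapes $a$ and $a'$ is $\max_{i<d}|a_i-a'_i|$. The
$d$ differences $a'_i-a_i$ add up to zero, so the positive ones add up to at
least this distance. Each side of the intersection of two boxes is at most the
shorter of the two corresponding sides. Hence, if the shapes of $b$ and $b'$ are
at distance at least $\Delta$, then
\begin{equation}\label{eq:vol}
n\cdot\vol(b\cap b')\le k2^{-s\Delta}.
\end{equation}

We choose points $p_1,\dots,p_n$ independently and uniformly in the cube. With
probability one, no point is on the boundary of a box. Each point then lies in
exactly one box of each shape, and
\[
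K=kn=\Theta\big(N(L/\gamma)^{d-1}\big).
\]
We bring the input size to $N$ by adding points outside the cube, which play no
further role. The \emph{incidence graph} is the bipartite graph on the points and
boxes whose edges are the incidences.

\subsubsection{Properties of Random Points}
\begin{definition}
A \emph{pattern} is a connected loopless multigraph with a shape attached to each
vertex. It has \emph{gap} $\Delta$ if adjacent vertices always have shapes at
distance at least $\Delta$. A \emph{placement} of the pattern assigns to each
vertex a box of its shape, and assigns distinct indices from $[n]$ to the edges.
The boxes need not be distinct. The placement \emph{occurs} if, for every edge,
the point with the index of that edge lies in the boxes of both endpoints.
\end{definition}

\begin{lemma}\label{lem:pattern}
For a pattern with $v$ vertices, $e$ edges, and gap $\Delta$, the expected number
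of placements that occur is at most $nk^e2^{-s\Delta(e-v+1)}$.
\end{lemma}
\begin{proof}
Fix the box $b_x$ of every vertex $x$. Distinct indices refer to independent
points. So, summed over all choices of indices, the probability of occurring is
at most the product of $n\cdot\vol(b_x\cap b_y)$ over all edges $xy$.

Take a spanning tree. By~\eqref{eq:vol}, each of the $e-v+1$ other edges
contributes a factor of at most $k2^{-s\Delta}$. We now sum over the boxes,
removing one leaf $y$ of the tree at a time. The boxes of the shape of $y$ tile
the cube, so $\sum_{b_y}n\cdot\vol(b_x\cap b_y)=n\cdot\vol(b_x)=k$. The last
vertex has at most $n$ possible boxes.
\end{proof}

Call a point \emph{bad} if it lies on a cycle of length at most $4d$ in the
incidence graph.

\begin{lemma}\label{lem:girth}
With probability at least $1/2$, at most $n/4$ points are bad.
\end{lemma}
\begin{proof}
Two boxes that share a point have different shapes. Thus a cycle through $g$
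points gives an occurring placement of a pattern with gap $1$ whose multigraph is
a cycle with $g$ edges. There are at most $k^g$ such patterns. By
Lemma~\ref{lem:pattern}, the expected number of bad points is at most
\[
\sum_{g=2}^{2d}g\cdot k^g\cdot nk^g2^{-s}\le4d^2\mu^{4d-C}n\le n/8,
\]
and Markov's inequality applies.
\end{proof}

We now bring in the graphs that a fast schedule can produce. Let
$R=\lceil\gamma K/M\rceil$. Since $K\ge M$ and $B\ge L^{d+1}$,
inequality~\eqref{eq:par} gives
\begin{equation}\label{eq:R}
RM\le2\gamma K\qquad\text{and}\qquad Rm\le2\gamma kn/B\le2n/L^2 .
\end{equation}
A \emph{host} is a graph on $[R]$ of maximum degree at most $3m$. It can be
described by listing $3m$ elements of $[R]$ for each vertex. As $R\le N=m^L$, the
number of hosts is at most
\begin{equation}\label{eq:hosts}
R^{3mR}\le N^{6n/L^2}=m^{6n/L}.
\end{equation}

A \emph{scale} is an integer $j\ge0$ with $2^j\le h$. There are at most $L$
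scales. For a host $H$ and a scale $j$, let $H_j$ be the graph on
$[R]\times[M^2]$ in which two distinct vertices are adjacent if their first
components are within distance $3\gamma D_j$ in $H$. Since $3m+1\le m^3$, the
maximum degree of $H_j$ is at most
\begin{equation}\label{eq:degree}
M^2(3m+1)^{3\gamma D_j}\le\mu^{2+9D_j}\le\mu^{10D_j}.
\end{equation}

\begin{definition}
An \emph{$(H,j)$-pattern} is a pattern with gap $2^j$ whose graph is isomorphic
to a subgraph of $H_j$ and has $v$ vertices and $e\ge1$ edges with
$e-v\ge e/(2d)$. We keep one representative of each isomorphism class of such
patterns. An \emph{$(H,j)$-witness} is an occurring placement of an
$(H,j)$-pattern. Two placements are \emph{disjoint} if they have no index in
common.
\end{definition}

\begin{lemma}\label{lem:witness}
With probability greater than $1/2$, the following holds for all hosts $H$ and
all scales $j$. Every family of pairwise disjoint $(H,j)$-witnesses uses fewer
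than $8n/L$ points in total.
\end{lemma}
\begin{proof}
Fix $H$ and $j$. We first count the $(H,j)$-patterns with $e$ edges. They have at
most $e$ vertices. If $e<M$, then listing the edges shows that there are at most
$e^{2e}\le\mu^{2e}$ possible graphs. If $e\ge M$, we use the host. A connected
subgraph of $H_j$ with $e$ edges is traced by a walk of $2e$ steps. The first
vertex can be chosen in $RM^2\le\mu^{L+2}\le\mu^{2e}$ ways, and each step in at
most $\mu^{10D_j}$ ways by~\eqref{eq:degree}. In both cases, the shapes can be
attached in at most $k^e\le\mu^e$ ways. So there are at most $\mu^{(3+20D_j)e}$
patterns.

For a placement $\omega$, let $|\omega|$ be its number of edges and let
$\Pr[\omega]$ be the probability that it occurs. Let
$Z=\sum_\omega\Pr[\omega]\,m^{|\omega|}$, where the sum is over all placements of
all $(H,j)$-patterns. By our choice of $C$,
\[
2^{-s2^j(e-v+1)}\le\mu^{-C2^je/(2d)}=\mu^{-25D_je}.
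\]
Using Lemma~\ref{lem:pattern} and $k,m\le\mu$, we get
\[
Z\le n\sum_{e\ge1}\mu^{(3+20D_j)e}\cdot\mu^{2e}\cdot\mu^{-25D_je}
\le n\sum_{e\ge1}\mu^{-e}\le\frac{2n}{\mu}\le\frac n{2L}.
\]

Give a family of pairwise disjoint witnesses the weight $m^z$, where $z$ is the
number of points it uses. Let $Y$ be the total weight of all such families.
Pairwise disjoint placements depend on disjoint sets of random points, so they
occur independently. Therefore
\[
\mathbb E[Y]\le\prod_\omega\big(1+\Pr[\omega]\,m^{|\omega|}\big)
\le\exp(Z)\le m^{n/L}.
\]
If some family uses at least $8n/L$ points, then $Y\ge m^{8n/L}$. By Markov's
inequality, this has probability at most $m^{-7n/L}$. By~\eqref{eq:hosts}, the
probability that it happens for some $H$ and $j$ is at most $Lm^{-n/L}$. This is
less than $1/2$, because $n\ge L^{d+1}$.
\end{proof}

\subsubsection{Ruling Out a Fast Schedule}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
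Fix points that avoid all box boundaries and satisfy the conclusions of
Lemmas~\ref{lem:girth} and~\ref{lem:witness}. Suppose that this input has a
schedule with at most $\gamma K/B\le Rm$ I/Os. Lemma~\ref{lem:host} gives a host
$H$ and sets $T_x$. We assign each incidence $(p,b)$ to one round in
$T_p\cap T_b$. A round belongs to at most $2M$ of the sets, so it receives at
most $M^2$ incidences.

For each record $x$ that has an incidence, we take a walk in $H$ with at most
$2|T_x|$ steps that visits all of $T_x$. We put each incidence of $x$ at the
first position where the walk visits its round. By~\eqref{eq:R}, the total length
of all the walks is at most $4RM\le8\gamma K$.

\paragraph{Forming forks.}
Order the $k$ incidences of a point along its walk. Pair the first with the
second, the third with the fourth, and so on. We call these pairs \emph{forks}.
There are $K/2$ forks, and no two share an incidence. The \emph{length} of a fork
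is the number of steps between its two incidences.

The lengths add up to at most $8\gamma K$, so at most $K/8$ forks are longer than
$64\gamma$. The bad points have at most $(n/4)(k/2)=K/8$ forks. We discard both
kinds, which leaves at least $K/4$ forks.

The two boxes of a fork have different shapes. The fork has scale $j$ if the
distance between these shapes is in $[2^j,2^{j+1})$. As
$\sum_{j\ge0}(j+1)^{-2}<2$, there is a scale $j$ that contains at least $K/(8J)$
of the remaining forks, where $J=(j+1)^2$. We keep only these forks, and we write
$D=D_j$.

Let $\mathcal F$ be a maximal family of pairwise disjoint $(H,j)$-witnesses. By
Lemma~\ref{lem:witness}, its points have at most $(8n/L)(k/2)=4K/L$ forks. This
is at most $K/(16J)$, since $J\le(1+\log L)^2\le L/64$. We discard these forks as
well, and at least $K/(16J)$ remain. We will build an $(H,j)$-witness from the
remaining forks, which contradicts the maximality of $\mathcal F$.

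Partition $\mathbb Z^{d-1}$ into cubes with $D$ integers per side, using a grid
with a uniformly random integer shift. The two shapes of a remaining fork fall
into different cubes with probability at most $(d-1)2^{j+1}/D\le1/2$. So, for
some shift, at least $K/(32J)$ forks have both shapes in the same cube. We fix
this shift and call these forks \emph{good}.

\paragraph{Cutting boxes into pieces.}
Consider a box with $z\ge1$ incidences whose walk has $\ell$ steps. We cut the
walk into windows of at most $\gamma D$ consecutive positions. We then divide the
incidences in each window into \emph{pieces} of at most $D$ incidences. This can
be done with at most $z/D+1+\ell/(\gamma D)$ pieces. Since $d\ge3$, we have
$D=D_02^j\le h^2\le k$. The number of pieces over all boxes is therefore at most
\[
K/D+n+8K/D\le10K/D.
\]

Form a multigraph whose vertices are the pieces. Each good fork is an edge that
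joins the pieces containing its two incidences, and its color is its point. Every
degree is at most $D$. The number of edges is at least $\delta=D/(320J)$ times
the number of vertices. Hence, repeatedly deleting vertices of degree less than
$\delta$ does not remove all the edges. Let $\Gamma$ be a connected component of
what is left.

\paragraph{Finding a new witness.}
We check that Lemma~\ref{lem:rainbow} applies to $\Gamma$. The inequality
$(\delta/2)^d\ge48d^2D^{d-1}$ is a restatement of~\eqref{eq:D}.

As $\Gamma$ is connected and its forks are good, the shapes of all its pieces lie
in one cube of the grid. This cube contains at most $D^{d-1}$ shapes, and a point
has one incidence per shape. So each color is used at most $D^{d-1}$ times.

Next, take a walk in $\Gamma$ with $g\le2d$ edges, in which consecutive edges are
different. Replacing each fork by its two incidences gives a walk with $2g$ edges
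in the incidence graph. Its consecutive edges are also different, because no two
forks share an incidence. If it repeated a vertex, it would contain a cycle of
length at most $4d$, and one of its points would be bad. Thus its boxes are
distinct and so are its points. It follows that $\Gamma$ has no parallel edges
and no cycle of length at most $2d$, and that its paths with at most $d$ edges
are rainbow.

Lemma~\ref{lem:rainbow} now gives a connected rainbow subgraph $F$ of $\Gamma$
with $e-v\ge e/(2d)$. We claim that $F$ is isomorphic to a subgraph of $H_j$.
Number the incidences of each round by elements of $[M^2]$. Choose one incidence
in each piece, and map the piece to the round and the number of that incidence.
This map is injective. If two pieces are joined by a good fork, then their rounds
are within distance $\gamma D+64\gamma+\gamma D\le3\gamma D$ in $H$, which proves
the claim.

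With the shapes of its pieces, $F$ has gap $2^j$ and is thus an $(H,j)$-pattern.
Since $F$ is rainbow, the boxes of its pieces and the points of its forks form a
placement, and this placement occurs. It is an $(H,j)$-witness that uses no point
of $\mathcal F$, a contradiction.
\end{proof}

The tightness claims of Table~\ref{tab:results} follow.

\begin{corollary}\label{cor:main}
Let $d\ge3$ and $B\ge L^{d+1}$. Suppose that every input of size $N$ has a
schedule with at most $f+\alpha K/B$ I/Os, where $f$ and $\alpha\ge0$ do not
depend on the input. If $\gamma=\lceil2\alpha+\log_mM\rceil$ is at most
$\varepsilon L$, then
\[
f=\Omega\big(\sort(N)(L/\gamma)^{d-2}\big).
\]
In particular, if $\alpha$ is a constant and $N\ge M^c$ for a large enough
constant $c=c(d,\alpha)$, then $f=\Omega(\sort(N)\log_M^{d-2}N)$. For a tall
cache this is $\Omega(\frac NB\log_m^{d-1}\frac NB)$.
\end{corollary}
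\begin{proof}
On the input of Theorem~\ref{thm:lower}, we have
\[
f>(\gamma-\alpha)\frac KB\ge\frac{\gamma K}{2B}
=\Omega\Big(\frac{NL}B\,(L/\gamma)^{d-2}\Big).
\]
If $\alpha$ is a constant, then $\gamma=\Theta(\log_mM)$ and
$L/\gamma=\Theta(\log_MN)$.
\end{proof}

The corollary covers the expected cost of Las Vegas algorithms, since some
execution costs no more than the expectation. It also carries over to two related
problems. A point is a degenerate box. Moreover, $p$ lies in
$\prod_i[\ell_i,r_i]$ exactly when $(p,-p)$ is dominated by $(r,-\ell)$ in
$\R^{2d}$. Both observations map records to records and preserve the pairs to be
reported.

\begin{corollary}\label{cor:other}
The bounds of Corollary~\ref{cor:main} also hold for reporting the intersections
between red and blue boxes in $\R^d$, and for offline dominance reporting in
$\R^{2d}$.
\end{corollary}

\section{Open Problems}
Our lower bound needs $B\ge L^{d+1}$. Some condition on $B$ is unavoidable for a
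bound on schedules, since for constant $B$ a schedule can fetch every pair
separately with $O(K/B)$ I/Os. We do not know the smallest block size for which
the bound holds. We also do not know whether it survives without indivisibility.

The schedules in the second part of Theorem~\ref{thm:upper} know which requests
have a nonempty answer. Can an algorithm achieve the same trade-off for large
$\gamma$ without this knowledge? Our argument also says nothing about batched
range counting or emptiness, where no pair of records is required to meet.

Finally, offline dominance reporting takes $O(\sort(N)+K/B)$ I/Os in three
dimensions~\cite{nr26}, and Corollary~\ref{cor:other} rules out this bound in
six. Dimensions four and five are not covered by either result.

\appendix
\section{Proof of Lemma~\ref{lem:rainbow}}\label{app:rainbow}
We choose a few random vertices and connect them by many short paths that have no
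color in common.

\begin{proof}
Let $\nu$ be the number of vertices of $\Gamma$, let $q=D^{d-1}$, and let $\Pi$
be the set of undirected paths with $d$ edges. The hypothesis gives $\delta\ge2$.
As there are no short cycles, every non-backtracking walk with $d$ edges is a
path. Hence
\[
|\Pi|\ge\nu\delta(\delta-1)^{d-1}/2\ge\nu(\delta/2)^d\ge48d^2\nu q.
\]

Make each vertex a \emph{hub} with probability $1/q$, and \emph{mark} each path
of $\Pi$ with probability $\sigma=4\nu q/|\Pi|\le1/(12d^2)$. All these choices
are independent. A path is \emph{active} if it is marked and both of its ends are
hubs. The expected number of hubs is $\nu/q$, and the expected number of active
paths is $|\Pi|\sigma/q^2=4\nu/q$.

Condition on a path $\pi$ being active, and consider the other paths of $\Pi$
that share a color with it. None of them has the same two ends as $\pi$, because
that would create a cycle of length at most $2d$. Two cases remain.
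\begin{itemize}
\item \emph{No end in common with $\pi$.} The $d$ colors of $\pi$ appear on at
most $dq$ edges, and an edge lies on at most $dD^{d-1}=dq$ paths of $\Pi$. So
there are at most $d^2q^2$ such paths. Each is active with conditional
probability $\sigma/q^2$.
\item \emph{One end in common with $\pi$.} There are $2d^2$ ways to choose the
common end, the shared color, and the position of that color on the other path.
Walk along the other path from the common end. Adjacent edges have different
colors, so the step with the shared color is forced. Each of the other $d-1$
steps has at most $D$ choices. So there are at most $2d^2q$ such paths. Each is
active with conditional probability $\sigma/q$.
\end{itemize}
Thus $\pi$ shares a color with another active path with conditional probability
at most $3d^2\sigma\le1/4$.

Call an active path \emph{clean} if it shares no color with another active path.
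The expected number of clean paths is at least $3\nu/q$. Therefore, in some
outcome, the number $z$ of clean paths is more than twice the number of hubs. In
particular, $z\ge1$. The union of the clean paths is rainbow. It has $e=dz$ edges
and $v\le(d-1)z+z/2$ vertices, so $e-v\ge z/2=e/(2d)$. Both sides of the
inequality $e-v\ge e/(2d)$ are additive over connected components, so one of the
components satisfies it as well.
\end{proof}

\end{document}
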